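\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thr}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}{\rm Claim}[prop]
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}[1]{{\uparrow}{#1}}
\newcommand{\down}[1]{{\downarrow}{#1}}

\title[Countably Metacompact, $\sigma$-Metrizable, Not $D$]{Countably Metacompact, $\sigma$-Metrizable Spaces that are Not $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space $X$ is a $D$-space when, however open neighborhoods $U(x)$ are chosen for its points, the sets $U(x)$ with $x$ in some closed discrete set cover $X$.
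A space is $\sigma$-metrizable ($\sigma$-discrete) if it is a countable union of metrizable (discrete) subspaces.
Arhangel'skii asked whether every countably metacompact, $\sigma$-metrizable space is $D$.

The answer is no. A machine is given which makes $\sigma$-discrete, countably metacompact spaces that are also separable, locally compact, locally countable and submetrizable. It yields:

(1) in ZFC, such a space which is not $D$; and

(2) if $\dd=\cc$, such a space which is not even $aD$, and which has countable extent under the Continuum Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

We study the $D$-property in countable unions of metrizable spaces. All spaces are Hausdorff.
A \emph{neighbornet} on a space $X$ is a function $U$ which gives each point $x$ an open neighborhood $U(x)$. For $S \sub X$ put $U(S)=\bigcup_{x\in S} U(x)$.
Following van Douwen and Pfeffer \cite{vDP}, $X$ is a \emph{$D$-space} if each neighbornet $U$ has $U(D)=X$ for some closed discrete $D$.
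A space is \emph{$\sigma$-metrizable} (respectively, \emph{$\sigma$-discrete}) if it is the union of countably many metrizable (respectively, discrete) subspaces. These subspaces need not be closed.

Metrizable spaces are $D$, and the property survives certain unions.
A countable union of closed $D$-subspaces is $D$ \cite{BW}, and so is any regular space which is a finite union of metrizable subspaces \cite{AB}.
Arbitrary countable unions behave differently. The space $\Gamma$ of van Douwen and Wicke \cite{vDW} is $\sigma$-discrete and not $D$. The same is true of de Caux's Dowker space from $\clubsuit$ \cite{dC}, and of the $P$-spaces which Barriga-Acosta and Gartside \cite{BG} built in order to find box and nabla products that are not $D$.

None of these examples is \emph{countably metacompact}: each has a countable open cover with no point-finite open refinement. One might suspect that this is the only obstruction, and Arhangel'skii \cite{A} raised the following problems (see also the surveys \cite{E,G}).

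\begin{ques}[Arhangel'skii]\label{q:A}
(a) Is every countably metacompact, $\sigma$-metrizable space a $D$-space?

(b) Is every countably metacompact, weakly $\theta$-refinable Tychonoff space a $D$-space? Is it an $aD$-space?
\end{ques}

Here $X$ is \emph{weakly $\theta$-refinable} if every open cover has an open refinement $\bigcup_n \mathcal{V}_n$ such that each point has finite, positive order in some $\mathcal{V}_n$. Plainly $\sigma$-discrete spaces have this property.
And $X$ is \emph{$aD$} \cite{AB} if, for every closed $F$ and open cover $\mathcal{U}$, there are a closed discrete $A \sub F$ and sets $U_a \in \mathcal{U}$, with $a \in U_a$ for $a$ in $A$, which cover $F$. Every $D$-space is $aD$.

The closest earlier result is due to Tsaban \cite{T}, who recently constructed, from the Continuum Hypothesis (CH), a regular hereditarily Lindel\"of space that is not $D$.
As he points out, this gives a consistent negative answer to the first half of (b).
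But such a space is paracompact, hence $aD$. It also cannot be $\sigma$-metrizable, since then it would have a countable network, and regular spaces with a countable network are $D$ (see \cite{G}).
So it leaves (a) and the second half of (b) untouched.

In Section~\ref{sec:zfc} we answer (a), and with it the first half of (b), in ZFC.
There is a $\sigma$-discrete, countably metacompact space which is not $D$. It is moreover separable, locally compact, locally countable and submetrizable.
In Section~\ref{sec:aD} we show that the space can be made to fail $aD$ provided $\dd=\cc$, where $\dd$ is the dominating number. So for the second half of (b) our answer is a consistent one only.

The starting point is a pair of tools from \cite{BG}.
The first is the \emph{topological partial order}, used there to reduce the $D$-property of a space to that of its up-sets. We use it in the other direction, and design the up-sets so that every closed discrete set misses one of them.
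The second is a machine, descended from $\Gamma$, which refines a base space by supplying each large subset of one discrete layer with a limit point in the next.
We replace its sequence of layers by a tree of layers, and make the choice of successor layer depend continuously on an extra real coordinate. This is what makes countable metacompactness possible.

The recursive refinement of a metric topology is the method of the Kunen line \cite{JKR}, in the ZFC form due to van Douwen \cite{vD}. The idea of making countably many closures meet, in order to get a countable covering property, is also from \cite{vD}.
The tools and the new machine are in Section~\ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

Throughout, $C$ is the Cantor set, $Q$ is a countable dense subset of $C$, and $P=C\setminus Q$.
A bar denotes closure in $C\times C$, while $\cl$ denotes closure in the space $X$ under discussion.

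\subsection{Countable Metacompactness and Scattered Height}

We verify countable metacompactness through a form of Ishikawa's criterion \cite{I}.

\begin{lemma}\label{l:cm}
Suppose that, for every decreasing sequence $(F_n)_n$ of closed subsets of $X$ with empty intersection, $X$ is a countable union of closed sets each of which misses some $F_n$. Then $X$ is countably metacompact.
\end{lemma}
\begin{proof}
Given an open cover $\{O_n : n\in\om\}$, let $F_n=X\setminus \bigcup_{m<n}O_m$, and let $H_i$, for $i\in\om$, be closed sets as in the hypothesis. Define
\[V_n=O_n\setminus \bigcup\{H_i : i\le n \text{ and } H_i\cap F_n=\emptyset\}.\]
These sets are open. If $n$ is least with $x\in O_n$, then $x$ is in $F_n$, and so in $V_n$.
If $x\in H_i$ and $H_i\cap F_m=\emptyset$, then $x\notin V_n$ whenever $n\ge \max(i,m)$.
Thus the $V_n$ form a point-finite open refinement.
\end{proof}

The spaces of \cite{BG,dC,vDW} mentioned above are scattered of countable height. The next observation explains why they are not countably metacompact, and why adding countably many more layers on top would not help. It is not needed for the construction.

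\begin{prop}\label{pr:height}
A countably metacompact scattered space of countable height is $D$.
\end{prop}
\begin{proof}
We induct on the least $\alpha$ for which the derived set $X^{(\alpha)}$ is empty. Note that closed subspaces inherit countable metacompactness.

Suppose $\alpha=\beta+1$ and $U$ is a neighbornet. Then $X^{(\beta)}$ is closed discrete, and the closed set $X\setminus U(X^{(\beta)})$ has smaller height. So the latter is contained in $U(E)$ for some closed discrete $E$, and $U(X^{(\beta)}\cup E)=X$.

Suppose $\alpha$ is a limit, and let $\alpha_n$ increase to $\alpha$. Take a point-finite open cover $(V_n)_n$ with $V_n\sub X\setminus X^{(\alpha_n)}$.
The closed sets $H_n=X\setminus\bigcup_{m>n}V_m$ cover $X$, and $H_n$ misses $X^{(\alpha_n)}$. Hence $X$ is a countable union of closed $D$-subspaces, and is $D$ by \cite{BW}.
\end{proof}

\subsection{Showing a Space is Not \texorpdfstring{$D$}{D}}

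For a partial order $\preceq$ write $\down{x}=\{y : y\preceq x\}$ and $\up{x}=\{y : x\preceq y\}$.

\begin{de}[\cite{BG}]
A partial order on a space is \emph{topological} if each point $x$ lies in the interior of $\down{x}$.
\end{de}

It is proved in \cite{BG} that a space with a topological partial order is $D$ as soon as all its up-sets are. Up-sets can equally be used to refute the $D$-property.

\begin{lemma}\label{l:order}
Let $\preceq$ be a topological partial order on $X$. If every closed discrete subset of $X$ misses some $\up{y}$, then $X$ is not $D$.
\end{lemma}
\begin{proof}
Let $U(x)$ be the interior of $\down{x}$. If $D\cap\up{y}=\emptyset$ then $y\notin U(D)$.
\end{proof}

Our space will have $\cc$ points, but may have $2^\cc$ closed discrete subsets. To apply Lemma~\ref{l:order} we will trap each of them inside a set of the following kind.

\begin{de}
A subset $L$ of $C\times C$ is \emph{thin} if it is compact and $L\cap (C\times Q)$ is countable. A countable union of thin sets is \emph{$\sigma$-thin}.
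\end{de}

There are exactly $\cc$ many $\sigma$-thin sets. We need to be able to avoid a few of them at a time. Recall that $\om_1\le\dd\le\cc$, and that $\dd$ is the least number of compact sets which cover $\om^\om$ (see \cite{vDint}).

\begin{lemma}\label{l:avoid}
Let $\mathcal{L}$ be a family of fewer than $\dd$ many $\sigma$-thin sets. Let $R\sub C$ have size $\cc$, and let $V\sub C$ be open and non-empty. Then there are $z$ in $R$ and $p$ in $P\cap V$ such that $(z,p)\notin\bigcup\mathcal{L}$.
\end{lemma}
\begin{proof}
As $\dd$ is uncountable we may assume that the members of $\mathcal{L}$ are thin. Then $\bigcup\mathcal{L}$ meets $C\times Q$ in fewer than $\cc$ points, so there is a $z$ in $R$ such that $\{z\}\times Q$ misses $\bigcup\mathcal{L}$.
For each $L$ in $\mathcal{L}$ the section $\{p : (z,p)\in L\}$ is now a compact subset of $P$.
Shrinking $V$, we may assume it is clopen. Then $P\cap V$ is a closed copy of $\om^\om$ in $P$, and these sections do not cover it.
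\end{proof}

\subsection{A Machine with a Tree of Layers}

An \emph{address} is a finite sequence $(q_0,\dots,q_{n-1},p)$, where $n\ge 0$, every $q_i$ is in $Q$, and $p$ is in $P$.
Suppose $X\sub C$ and each $x$ in $X$ has been given an address $a_x$. Write $a_x=s(x)^\frown p(x)$, with $s(x)\in Q^{<\om}$ and $p(x)\in P$.
For $s$ in $Q^{<\om}$ define
\[X_s=\{x\in X : s\sub s(x)\} \qquad\text{and}\qquad D_s=\{x\in X : s(x)=s\},\]
and define $g_s:X_s\to C\times C$ by $g_s(x)=(x,a_x(|s|))$.

The sets $D_s$ are our layers, and they partition $X$.
Observe that $X_s$ is the disjoint union of $D_s$ and the sets $X_{s^\frown q}$ for $q$ in $Q$. On $D_s$ we have $g_s(x)=(x,p(x))$, and on $X_{s^\frown q}$ we have $g_s(x)=(x,q)$.
Finally, for $q$ in $Q$ and a sequence $(A_n)_n$ of subsets of $X_s$, put
\[R(s,q,(A_n)_n)=\Big\{z\in C : (z,q)\in\bigcap_n\overline{g_s[A_n]}\Big\}.\]
This set is closed in $C$, so it is countable or has size $\cc$.

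\begin{thr}\label{th:machine}
There are a set $X\sub C$ of size $\cc$, an address for each point of $X$, a topology on $X$, and a topological partial order $\preceq$ whose down-sets are countable and open, such that:
\begin{enumerate}
\item $X$ is separable, first countable and locally compact, and its topology refines the one inherited from $C$;
\item each $X_s$ is closed, and each $g_s$ is continuous;
\item each point of $D_s$ is isolated in $X_s$;
\item if $(B_n)_n$ is a decreasing sequence of subsets of $X_s\setminus X_{s^\frown q}$, and the set $R(s,q,(B_n)_n)$ is uncountable, then $\bigcap_n\cl B_n$ meets $D_{s^\frown q}$; and
\item for each $\sigma$-thin $L$ there is a $y$ in $X$ such that $(x,p(x))\notin L$ for all $x$ in $\up{y}$.
\end{enumerate}
If $\dd=\cc$ then we can also arrange that:
\begin{enumerate}
\item[(6)] for each $\sigma$-thin $L$, fewer than $\cc$ points $x$ of $X$ have $(x,p(x))\in L$.
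\end{enumerate}
\end{thr}

\begin{proof}
For $t$ in $Q^{<\om}$ and $O$ clopen in $C\times C$, let $Z(t,O)=\{x\in X_t : g_t(x)\in O\}$. There are countably many such pairs $(t,O)$. List the corresponding sets as $Z_i$, for $i\in\om$.
Whether a point belongs to $Z_i$ depends only on that point and its address, so we may refer to these sets during the recursion.
Among them are all the sets $X_t=Z(t,C\times C)$, and all the sets $X\cap B=Z(\emptyset,B\times C)$ with $B$ clopen in $C$.

A \emph{task} is a triple $(s,q,(A_n)_n)$ where $s\in Q^{<\om}$, $q\in Q$, and each $A_n$ is a countable subset of $C$. There are $\cc$ tasks. Assign one to each infinite $\alpha<\cc$ so that every task is assigned cofinally often.
List the $\sigma$-thin sets as $\{L_\alpha : \alpha<\cc\}$.

By recursion on $\alpha<\cc$ we choose a new point $x=x_\alpha$ of $C$, its address, and countable sets
\[\{x_\beta : \beta\le\alpha\}\supseteq \down{x}\supseteq G(x,0)\supseteq G(x,1)\supseteq\cdots,\]
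all containing $x$, so that:
\begin{itemize}
\item[(i)] if $y\in\down{x}$ then $\down{y}\sub\down{x}$, and if $y\in G(x,m)$ then $G(y,j)\sub G(x,m)$ for some $j$;
\item[(ii)] if $x\notin Z_i$ then $G(x,m)\cap Z_i=\emptyset$ for some $m$;
\item[(iii)] $G(x,0)\cap X_{s(x)}=\{x\}$; and
\item[(iv)] if $x_\beta\in\down{x}$ then $(x,p(x))\notin L_\beta$.
\end{itemize}

\medskip

We begin with the finite stages. Enumerate the non-empty clopen rectangles of $C\times C$. At stage $n$ use Lemma~\ref{l:avoid} to pick $(x_n,p)$ in the $n$th rectangle, outside $L_n$, with $x_n$ new and $p$ in $P$.
Give $x_n$ the address $(p)$, and set $\down{x_n}=G(x_n,m)=\{x_n\}$ for all $m$. Conditions (i)--(iv) hold.
Let $I=\{x_n : n\in\om\}$, and note that $g_\emptyset[I]$ is dense in $C\times C$.

Now let $\alpha$ be infinite, and put $Y=\{x_\beta : \beta<\alpha\}$. Call a task $(s,q,(A_n)_n)$ \emph{live} if every $A_n$ is contained in $Y\cap (X_s\setminus X_{s^\frown q})$ and $R(s,q,(A_n)_n)$ is uncountable.
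Any task with $s=\emptyset$ and all $A_n=I$ is live.
Let $(s,q,(A_n)_n)$ be the task assigned to $\alpha$ if that is live, and any live task otherwise.

The set $S=\bigcup\{\down{y} : y\in\bigcup_nA_n\}$ is countable, and $R(s,q,(A_n)_n)\setminus Y$ has size $\cc$. By Lemma~\ref{l:avoid} there are $x$ in $R(s,q,(A_n)_n)\setminus Y$ and $p$ in $P$ such that
\begin{equation}\tag{$*$}
(x,p)\notin L_\alpha\cup\bigcup\{L_\beta : x_\beta\in S\}.
\end{equation}
Let $x_\alpha=x$, with $s(x)=s^\frown q$ and $p(x)=p$. Set $\down{x}=S\cup\{x\}$.

Since $(x,q)$ lies in every $\overline{g_s[A_k]}$, we can pick $y_k$ in $A_k$ so that $g_s(y_k)$ converges to $(x,q)$ in $C\times C$.
By (ii) for $y_k$ there is a set $V_k=G(y_k,m_k)$ which misses $X_{s^\frown q}$, and also misses each $Z_i$ such that $i\le k$ and $y_k\notin Z_i$. Define
\[G(x,m)=\{x\}\cup\bigcup_{k\ge m}V_k.\]
Then (i) follows from (i) at earlier stages, (iii) from the choice of the $V_k$, and (iv) from $(*)$. For (ii) we need the following.

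\begin{claim}
If $y_k\in Z(t,O)$ for infinitely many $k$, then $x\in Z(t,O)$.
\end{claim}
For these $k$ both $s$ and $t$ are initial segments of $s(y_k)$, so one of $s,t$ extends the other.
Suppose $t$ properly extends $s$. Then infinitely many $g_s(y_k)$ have second coordinate $t(|s|)$, and so $t(|s|)=q$. This puts some $y_k$ in $X_{s^\frown q}$, contrary to the task being live.
Hence $t\sub s$, and in particular $x\in X_t$.
If $t=s$ then $g_t(y_k)\to (x,q)=g_t(x)$. If $t$ is shorter than $s$ then $g_t(y_k)=(y_k,s(|t|))\to(x,s(|t|))=g_t(x)$.
As $O$ is closed, in both cases $g_t(x)\in O$, which proves the claim.

\medskip

So if $x\notin Z_i$ there is an $m\ge i$ with $y_k\notin Z_i$ for all $k\ge m$. Then $G(x,m)$ misses $Z_i$. This gives (ii), and finishes the recursion.

\medskip

Let $X=\{x_\alpha : \alpha<\cc\}$. By (i) there is a topology on $X$ in which the sets $G(x,m)$ are open and form a neighborhood base at $x$.
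Declare $y\preceq x$ when $y\in\down{x}$. This relation is reflexive, it is transitive by (i), and it is antisymmetric because $x_\beta\preceq x_\alpha$ implies $\beta\le\alpha$.
Its down-sets are countable. They are open since $G(y,0)\sub\down{y}$ for all $y$, and so $\preceq$ is topological.

By (ii) every $Z_i$ is closed. Hence (2) holds, and the topology refines that of $C$.
By induction on $\alpha$, each $G(x_\alpha,m)$ is compact: any neighborhood of $x_\alpha$ contains all but finitely many of the compact sets $V_k$.
For infinite $\alpha$ the sequence $(y_k)_k$ converges to $x_\alpha$ in $X$, so a second induction shows that $I$ is dense. Thus (1) holds.
Condition (iii) gives (3). For (5), if $L=L_\beta$ take $y=x_\beta$ and apply (iv).

Let $s$, $q$ and $(B_n)_n$ be as in (4). Choose countable sets $A_n\sub B_n$ with $g_s[A_n]$ dense in $g_s[B_n]$. Then $R(s,q,(A_n)_n)=R(s,q,(B_n)_n)$.
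Since $\cc$ has uncountable cofinality, the task $(s,q,(A_n)_n)$ is assigned to some stage $\alpha$ by which all points of $\bigcup_nA_n$ have been chosen. At that stage it is live.
So $x_\alpha$ is in $D_{s^\frown q}$, and is the limit in $X$ of points $y_k\in A_k\sub B_k$. As the $B_n$ decrease, $x_\alpha$ is in $\cl B_n$ for every $n$.

Finally, suppose $\dd=\cc$. At each infinite stage $\alpha$, Lemma~\ref{l:avoid} lets us strengthen $(*)$ to $(x,p)\notin\bigcup_{\beta\le\alpha}L_\beta$. Then $(x_\alpha,p(x_\alpha))\in L_\beta$ implies $\alpha<\max(\beta,\om)$, and (6) follows.
\end{proof}

\section{\texorpdfstring{$\sigma$}{Sigma}-Discrete and Countably Metacompact}\label{sec:zfc}

Property (4) of the machine has two consequences. Applied to decreasing sequences of closed sets it gives countable metacompactness. Applied to constant sequences it traps the closed discrete sets.

\begin{prop}\label{pr:cm}
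Every space $X$ as in Theorem~\ref{th:machine} is countably metacompact.
\end{prop}
\begin{proof}
Let $(F_n)_n$ be a decreasing sequence of closed sets with empty intersection. Call a subset of $X$ \emph{negligible} if it is covered by countably many closed sets each missing some $F_n$.
Countable unions of negligible sets are negligible. A closed discrete set $E$ is negligible, since it is the union of the closed sets $E\setminus F_n$. In particular, countable sets are negligible.
By Lemma~\ref{l:cm} it is enough to show that every $D_s$ is negligible.

Fix $s$. Let $M_n=\overline{g_s[F_n\cap X_s]}$ and $M=\bigcap_nM_n$. We split $D_s$ into
\[H=\{x\in D_s : g_s(x)\in M\}\]
and $D_s\setminus H$.

Take $x$ in $D_s\setminus H$. There are an $n$ and a clopen $O\sub C\times C$ such that $g_s(x)\in O$ and $O\cap M_n=\emptyset$. The set $g_s^{-1}[O]$ contains $x$, misses $F_n$, and is closed in $X$ by (2). Since $C\times C$ has only countably many clopen sets, $D_s\setminus H$ is negligible.

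\begin{claim}
The set $H$ has only countably many accumulation points in $X$.
\end{claim}
For $q$ in $Q$ let $B^q_n=F_n\cap(X_s\setminus X_{s^\frown q})$, and let $R_q=R(s,q,(B^q_n)_n)$.
As $\bigcap_n\cl B^q_n\sub\bigcap_nF_n=\emptyset$, property (4) says that $R_q$ is countable. We show that every accumulation point, $x$, of $H$ is in some $R_q$.

By (2), $x$ is in $X_s$, and by (3) it is not in $D_s$. So $x\in X_{s^\frown q}$ for some $q$, and $g_s(x)=(x,q)$.
Now $g_s$ maps $X_{s^\frown q}$ into the closed set $C\times\{q\}$. Hence, for every $n$,
\[g_s[H]\sub M_n\sub\overline{g_s[B^q_n]}\cup(C\times\{q\}).\]
But $g_s[H]\sub C\times P$, so in fact $g_s[H]\sub\overline{g_s[B^q_n]}$. Continuity of $g_s$ puts $(x,q)$ in $\overline{g_s[B^q_n]}$ as well. This holds for all $n$, so $x\in R_q$, and the claim is established.

\medskip

Since $X$ is locally countable, some countable open set $W$ contains all the accumulation points of $H$. Then $H\cap W$ is countable, and $H\setminus W$ is closed discrete. So $H$ is negligible too.
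\end{proof}

\begin{lemma}\label{l:trap}
Let $X$ be as in Theorem~\ref{th:machine}, and let $D$ be closed discrete in $X$. Then $\{(x,p(x)) : x\in D\}$ is contained in a $\sigma$-thin set.
\end{lemma}
\begin{proof}
For $s$ in $Q^{<\om}$ let $K_s=\overline{g_s[D\cap D_s]}$. The set in question is contained in $\bigcup_sK_s$, so we need only check that each of the compact sets $K_s$ is thin.

If $K_s$ is not thin then, for some $q$ in $Q$, the set $\{z : (z,q)\in K_s\}$ is uncountable. This set is $R(s,q,(B_n)_n)$ for the constant sequence $B_n=D\cap D_s$.
By (4), some point of $D_{s^\frown q}$ is in the closure of $D\cap D_s$. That point is not in $D_s$, so it is an accumulation point of $D$. This is impossible.
\end{proof}

We can now answer Question~\ref{q:A}(a), and the first half of (b).

\begin{exa}\label{ex:zfc}
There is a $\sigma$-discrete, countably metacompact space which is not $D$.
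It is separable, first countable, locally compact, locally countable, zero-dimensional and submetrizable.
\end{exa}
\begin{proof}
Let $X$ be given by Theorem~\ref{th:machine}. It is the union of the countably many sets $D_s$, which are discrete by (3). It is countably metacompact by Proposition~\ref{pr:cm}.
The further properties come from (1) and the countable open down-sets. (A locally compact, locally countable Hausdorff space is zero-dimensional.)

Let $D$ be closed discrete. By Lemma~\ref{l:trap} there is a $\sigma$-thin $L$ such that $(x,p(x))\in L$ for all $x$ in $D$. By (5) there is a $y$ such that $(x,p(x))\notin L$ for all $x$ in $\up{y}$.
Hence $D$ misses $\up{y}$, and Lemma~\ref{l:order} shows that $X$ is not $D$.
\end{proof}

Being locally compact and locally countable, this space is scattered of height at most $\om_1$. By Proposition~\ref{pr:height} its height is exactly $\om_1$, and no scattered counter-example has smaller height.

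It is natural to try to strengthen countable metacompactness. We do not know the answer to the following.

\begin{ques}
Is every normal, countably paracompact, $\sigma$-discrete space $D$?
\end{ques}

\section{Small Closed Discrete Sets; Property \texorpdfstring{$aD$}{aD}}\label{sec:aD}

The space $\Gamma$ fails to be $D$ for a reason of size: it is uncountable and locally countable, but its closed discrete sets are countable. When $\dd=\cc$ our machine reproduces this behavior, and so gives a consistent answer to the second half of Question~\ref{q:A}(b).

\begin{exa}\label{ex:aD}
Assume $\dd=\cc$. There is a space with all the properties of Example~\ref{ex:zfc}, and so countably metacompact and weakly $\theta$-refinable, which is not $aD$. Under (CH) it has countable extent but is not Lindel\"of.
\end{exa}
\begin{proof}
Take $X$ from Theorem~\ref{th:machine} with property (6). By (6) and Lemma~\ref{l:trap}, every closed discrete subset of $X$ has size less than $\cc$.
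The down-sets form an open cover of $X$ by countable sets, and $|X|=\cc$, so this cover has no subcover of size less than $\cc$. In particular it has no subcover indexed by a closed discrete set. Thus $X$ is not $aD$, and not Lindel\"of.
Under (CH) we have $\dd=\cc=\om_1$, so the closed discrete sets are countable.
\end{proof}

This counting argument cannot be carried out for our spaces in ZFC, which is why Example~\ref{ex:zfc} relies on up-sets.

\begin{prop}
Every space $X$ as in Theorem~\ref{th:machine} is a union of $\dd$ many closed discrete sets. Hence, if $\dd<\operatorname{cf}(\cc)$, it has a closed discrete subset of size $\cc$.
\end{prop}
\begin{proof}
For compact $K\sub P$, the set $g_s^{-1}[C\times K]$ is closed by (2), and is contained in the discrete set $D_s$. Let $s$ range over $Q^{<\om}$, and $K$ over a cover of $P$ by $\dd$ many compact sets.
\end{proof}

What remains of Question~\ref{q:A} is therefore this.

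\begin{ques}
Is there, in ZFC, a countably metacompact, weakly $\theta$-refinable Tychonoff space which is not $aD$? Can it be $\sigma$-discrete?
\end{ques}

\end{document}
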